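\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\title{Exceptional rational curves without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study flips of contractible smooth rational curves on smooth $3$-folds when the normal bundle has a positive summand.
We prove that $\mathcal{O}(1) \oplus \mathcal{O}(-3)$ is the only such normal bundle for which the flip, in this case a flop, always exists.
For every $\kappa \ge 1$, we obtain a curve of canonical degree $\kappa$ which contracts to a rational singularity and has no flip.
\end{abstract}

\maketitle

\tableofcontents

14E30, 14E05, 14J30, 32S45.

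%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper asks how far the existence theorem for $3$-fold flops extends to curves of positive canonical degree.
We work over $\mathbf{C}$.
Let $C \cong \mathbf{P}^1$ be a curve on a smooth $3$-fold $Y$ which is {\em exceptional}, i.e.,
a neighborhood of $C$ has a proper morphism $f: Y \to X$ to a normal analytic germ $(X,0)$
which contracts $C$ to $0$ and is an isomorphism elsewhere.
We have $(K_Y,C) \ge 0$, because otherwise $C$ would move.
If $(K_Y,C) = 0$, then $C$ has a flop (\cite{Reid}, \cite{Kollar}).
If $(K_Y,C) > 0$, then the corresponding operation is a small modification of $X$ on which $-K$ is relatively ample.
We call it the {\em flip} of $C$.
It is also called an antiflip, since its direction is opposite to that of the minimal model program.
It exists if and only if $\bigoplus_{m \ge 0} \mathcal{O}_X(-mK_X)$ is finitely generated.

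Divisorial algebras are finitely generated on canonical $3$-folds (\cite{crepant}), and more generally on klt pairs (\cite{BCHM}).
But our $X$ is not $\mathbf{Q}$-Gorenstein, and no boundary is given.
Hacking, Tevelev and Urz\'ua \cite{HTU} studied the existence of antiflips with terminal singularities for smoothings of surfaces.
In the negative direction, there are the classical examples of Rees \cite{Rees} and Zariski \cite{Zariski},
and Cutkosky \cite{Cutkosky} showed that a divisorial algebra on a $3$-dimensional rational singularity need not be finitely generated.

\vskip 1pc

We treat the case where the normal bundle is $N_{C/Y} \cong \mathcal{O}_C(k) \oplus \mathcal{O}_C(-l)$ with $k \ge 1$.
Laufer \cite{Laufer} found that such curves can be exceptional, and
Nakayama \cite{Nakayama} and Ando \cite{Ando1}, \cite{Ando2} showed that the possible values are those with $l \ge 2k+1$.
We have $(K_Y,C) = l-k-2$, so the flopping case is $(k,l) = (1,3)$.

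We determine for which of these normal bundles the flip always exists:
{\em for every $(k,l) \ne (1,3)$ in this range, there is an exceptional curve which has no flip} (Theorem~\ref{main}).
For $k = 1$, our examples lie on smooth projective rational $3$-folds and contract to rational singularities.
Thus the flop theorem does not extend even to $(K_Y,C) = 1$ with $Y$ smooth, $C$ a single smooth rational curve, and $X$ a rational singularity.
Normal bundles without a positive summand are not considered in this paper.

\vskip 1pc

We use two tools.
The first says that, if the flip exists, then a multiple of $K_Y$ is trivial on $D \setminus C$
for every surface $D$ satisfying a certain numerical condition (Proposition~\ref{criterion}).
The second checks this condition, together with the contractibility of $C$, by two inequalities
which can be read off from the transition functions of $Y$ (Proposition~\ref{weights}).

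\vskip 1pc

There are three series of examples.
The first has $k = 1$ (Theorem~\ref{k=1}).
For $l \ge 5$, we use a point of infinite order on an elliptic curve, following the idea of Rees and Zariski.
For $l = 4$ the elliptic curve does not satisfy our inequalities.
We take instead a point of order $12$, and find a divisor class of infinite order on a very general member of the associated Halphen pencil.

The second has $k \ge 2$ and $l \ge 2k+2$ (Theorem~\ref{ribbon}).
Here the obstruction lies in the Picard group of a double structure on $C$.
It is of additive type, as in the examples of Goto, Nishida and Watanabe \cite{GNW}, and uses characteristic $0$.

The third has $k \ge 2$ and $l = 2k+1$ (Theorem~\ref{extremal}).
We start from a weighted homogeneous gluing similar to those of Laufer and Ando, and add one term of higher weight.
This term produces the obstruction on a degenerating family of hyperelliptic curves.

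%%%%%%%%%%%%%%%%%%%%%%
\section{A necessary condition for the existence of a flip}

Let $f: Y \to X$ be the contraction of an exceptional curve $C \cong \mathbf{P}^1$ with $\kappa = (K_Y,C) > 0$.
We shrink $X$ around $0$ whenever necessary, and identify $Y \setminus C$ with $X \setminus \{0\}$.
A {\em flip} of $C$ is a projective bimeromorphic morphism $f^+: Y^+ \to X$ from a normal space which contracts no divisor
and such that $-K_{Y^+}$ is $\mathbf{Q}$-Cartier and $f^+$-ample.
It is an isomorphism over the smooth locus $X \setminus \{0\}$.
See \cite{KM}~Lemma 6.2 for the relation with finite generation.

Our main result is the following.
It is the union of Theorems~\ref{k=1}, \ref{ribbon} and \ref{extremal}.

\begin{Thm}\label{main}
Let $k \ge 1$ and $l \ge 2k+1$ be integers with $(k,l) \ne (1,3)$.
Then there is an exceptional curve $C \cong \mathbf{P}^1$ on a smooth $3$-fold $Y$ such that
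$N_{C/Y} \cong \mathcal{O}_C(k) \oplus \mathcal{O}_C(-l)$ and $C$ has no flip.
If $k = 1$, then $Y$ can be taken to be projective and rational, and the singularity $(X,0)$ to be rational.
\end{Thm}

We will use two standard facts.
{\em Grauert's criterion} (\cite{Grauert}~\S 3) says that a compact connected effective Cartier divisor $E$ on a normal complex space
can be contracted to a point if $\mathcal{O}(-E) \vert_E$ is ample.
The contraction is then projective.
The {\em negativity lemma} says that, if $g$ is a projective bimeromorphic morphism of normal spaces and
$\Delta$ is a $g$-exceptional $\mathbf{Q}$-Cartier divisor with $-\Delta$ being $g$-nef, then $\Delta \ge 0$
(\cite{KM}~Lemma 3.39; the proof is local on the base and applies to complex spaces).

\begin{Prop}\label{criterion}
Let $\pi: W \to X$ be a projective bimeromorphic morphism from a normal space which is an isomorphism over $X \setminus \{0\}$.
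Let $D \subset Y$ be a surface containing $C$, and let $D_W \subset W$ be the closure of $D \setminus C$.
Assume that there is a $\pi$-nef $\mathbf{Q}$-Cartier divisor $M$ on $W$ such that $\pi_*M = -K_X$ and
$(M,\Gamma) = 0$ for all curves $\Gamma \subset D_W \cap \pi^{-1}(0)$.

If $C$ has a flip, then for some $m > 0$ there is a section of $\mathcal{O}_Y(-mK_Y)$ on a neighborhood of $C$
which has no zero on $D \setminus C$.
\end{Prop}

\begin{proof}
Let $V$ be the normalization of the main component of $W \times_X Y^+$, with projections $g: V \to W$ and $g^+: V \to Y^+$.
We put
\[
\Delta = g^{+*}(-K_{Y^+}) - g^*M.
\]
This divisor is supported over $0$, so it is $g^+$-exceptional because $f^+$ contracts no divisor.
Since $-\Delta$ is $g^+$-nef, we have $\Delta \ge 0$.

Let $\tilde D$ be a resolution of the closure of $D \setminus C$ in $V$.
The pull-back $\Delta \vert_{\tilde D}$ is effective and supported on the curves of $\tilde D$ over $0$.
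It has non-negative degree on each of them, because $g^*M$ has degree $0$ there.
The intersection form on these curves is negative definite, hence $\Delta \vert_{\tilde D} = 0$.
It follows that $g^{+*}K_{Y^+}$ also has degree $0$ on them, i.e., they are contracted by $g^+$.

Therefore the closure $D^+$ of $D \setminus C$ in $Y^+$ meets $(f^+)^{-1}(0)$ in a finite set.
For a sufficiently divisible $m$, there is a section $h$ of $\mathcal{O}(-mK_{Y^+})$ which has no zero on this set.
Since $f^+$ is proper, $h$ has no zero on $D^+$ after shrinking $X$.
The restriction of $h$ to $Y \setminus C$ extends over $C$ by Hartogs' theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted neighborhoods of a smooth rational curve}

All our $3$-folds are glued from two charts $U$ and $U'$, with coordinates $(s,y,z)$ and $(\sigma,y',z')$, by formulas of the form
\begin{equation}\label{gluing}
\sigma = s^{-1}, \quad y' = s^{-k}y, \quad z' = s^lz + (\text{terms of order $\ge 2$ in } y,z).
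\end{equation}
The curve $C$ is defined by $y=z=0$ and $y'=z'=0$.
These formulas define a complex manifold $Y$ as a germ along $C$, and we have
\[
N_{C/Y} \cong \mathcal{O}_C(k) \oplus \mathcal{O}_C(-l), \quad \kappa = l-k-2.
\]
We denote by $\mathcal{O}_Y(j)$ the pull-back of $\mathcal{O}_{\mathbf{P}^1}(j)$ by $s: Y \to \mathbf{P}^1$.
A section of $\mathcal{O}_Y(j)$ is a function $F$ on $U$ such that $F' = \sigma^jF$ is holomorphic on $U'$.

\vskip 1pc

We give weights $wt(s,y,z) = (1,\alpha,\beta)$, where $\alpha > k$ and $\beta > 0$ are integers such that
\[
\alpha' = \alpha - k, \quad \beta' = \beta + l
\]
are coprime.
We put $t = y/s^{\alpha}$ and $\zeta = z/s^{\beta}$, and assume that
\begin{equation}\label{G}
z' = s^{\beta'}G(s,t,\zeta)
\end{equation}
for a polynomial $G$.
We have $G \equiv \zeta \mod (t,\zeta)^2$ by (\ref{gluing}).
Thus $t$ and $G_0 = G(0,t,\zeta)$ are local coordinates on the weighted projective plane $\mathbf{P}(1,\alpha,\beta)$
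at the point $q = (1:0:0)$.
Let $v$ be the monomial valuation in these coordinates such that $v(t) = \alpha'$ and $v(G_0) = \beta'$.

\begin{Prop}\label{weights}
Let $d,\nu$ be positive integers, and let $F$ be a section of $\mathcal{O}_Y(d-\nu)$ vanishing on $C$.
Assume that the part $F_d$ of lowest weight of $F$ at the origin of $U$ has weight $d$ and is irreducible,
that $v(F_d(1,t,\zeta)) = \nu$, and that
\begin{equation}\label{inequalities}
\frac{d^2}{\alpha\beta} < \frac{\nu^2}{\alpha'\beta'}, \qquad \frac{d}{\alpha\beta} > \frac{\nu}{\alpha'\beta'}.
\end{equation}

(1) $C$ is exceptional.

(2) If $\kappa > 0$ and $C$ has a flip, then for some $m > 0$ there is a section of $\mathcal{O}_Y(-mK_Y)$ near $C$
which has no zero on $D \setminus C$, where $D = \{F = 0\}$.
\end{Prop}

\begin{proof}
(1) Let $B \to Y$ be the weighted blowup of the origin of $U$, with exceptional divisor $P \cong \mathbf{P}(1,\alpha,\beta)$.
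We denote by $H$ the class of $\mathcal{O}_P(1)$, so that $H^2 = 1/\alpha\beta$.
If $D_B$ is the strict transform of $D$, then
\[
P \vert_P \equiv -H, \quad K_B \vert_P \equiv -(\alpha+\beta)H, \quad D_B \vert_P \equiv dH.
\]

The strict transform $C_B$ of $C$ meets $P$ at $q$.
A neighborhood of $C_B$ has charts $(s,t,G)$ and $(\sigma,y',z')$, which are related by
$y' = s^{\alpha'}t$ and $z' = s^{\beta'}G$.
Thus it is toric.
More precisely, let $\mathbf{C}^*$ act on $\mathbf{C}^4$ with weights $(1,1,-\alpha',-\beta')$, and put
\[
V^- = \{(x_0,x_1) \ne 0\}/\mathbf{C}^*, \quad V^+ = \{(x_2,x_3) \ne 0\}/\mathbf{C}^*.
\]
Then $s = x_1/x_0$, $t = x_0^{\alpha'}x_2$ and $G = x_0^{\beta'}x_3$ identify a neighborhood of $C_B$
with one of the compact curve of $V^-$.
Both $V^{\pm}$ are proper over the affine quotient, and they agree outside their compact curves.
We replace $V^-$ by $V^+$ in $B$, and obtain a normal space $W$ with quotient singularities.

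Let $S \subset W$ be the strict transform of $P$.
In $V^+$ it is defined by $x_1 = 0$.
Hence $S \to P$ is the weighted blowup of $q$ corresponding to $v$, and its exceptional curve
$E = \{x_0 = 0\} \vert_S$ is the compact curve of $V^+$.
We have $E^2 = -1/\alpha'\beta'$ and $W \setminus S = Y \setminus C$.

Near $C_B$, the divisors $P$, $K_B$ and $D_B$ are linearly equivalent to $\{x_0 = 0\}$ multiplied by
$1$, $\alpha'+\beta'-2$ and $-\nu$, respectively.
For the last one, we note that $D_B$ is defined by $s^{-d}F$ and $F' = \sigma^{-\nu}s^{-d}F$.
These linear equivalences remain valid near $E$, and determine the degrees on $E$.
Since $\alpha'+\beta'-2 = \alpha+\beta+\kappa$, we obtain
\[
S \vert_S \equiv -(H-E), \quad -K_W \vert_S \equiv (\alpha+\beta)(H-E) - \kappa E, \quad D_W \vert_S \equiv dH - \nu E.
\]

Let $\Gamma \subset S$ be the strict transform of the irreducible curve $\{F_d = 0\}$.
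We have $\Gamma \equiv dH - \nu E$ by the assumption on $v$.
The divisor $D_W \vert_S$ is the sum of $\Gamma$ and a multiple of $E$, hence $D_W \cap S = \Gamma$.

The inequalities (\ref{inequalities}) say that $\Gamma^2 < 0$ and $(H-E,\Gamma) > 0$.
Since $S$ has Picard number $2$, its cone of curves is spanned by $E$ and $\Gamma$.
We also have $(H-E,E) > 0$, so $H-E$ is ample.
By Grauert's criterion, there is a projective morphism $\pi: W \to X$ which contracts $S$ to a point $0$.
The isomorphism $Y \setminus C \to X \setminus \{0\}$ tends to $0$ along $C$, so it extends to a contraction of $C$.

\vskip 1pc

(2) We put $c = \kappa(E,\Gamma)/(H-E,\Gamma) > 0$ and $M = -K_W + (\alpha+\beta-c)S$.
Then $M \vert_S \equiv c(H-E) - \kappa E$, so that $(M,\Gamma) = 0$ and $(M,E) > 0$.
Therefore $M$ is $\pi$-nef, and Proposition~\ref{criterion} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Example: rational singularities with normal bundle of type $(1,-l)$}

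Let $A$ be an elliptic curve with origin $o$, and let $q \in A$ be a point such that $2q \ne o$.
We embed $A$ in $P = \mathbf{P}(1,2,3)$ by a Weierstrass equation
\[
F_6 = z^2 + a_1syz + a_3s^3z - y^3 - a_2s^2y^2 = 0, \quad a_3 \ne 0,
\]
in such a way that $q = (1:0:0)$.
Then $A$ is an anticanonical curve in the smooth locus of $P$, and $\{s = 0\} \cap A = \{o\}$.
In the coordinates $t = y/s^2$ and $\zeta = z/s^3$, the curve $A$ is given near $q$ by $\zeta = \psi_0(t)$ with $\psi_0 \in (t^2)$.

Let $l \ge 4$ and $L = l+3$.
We take a polynomial $\phi(t)$ such that
\begin{equation}\label{contact}
\text{ord}_t(\phi - \psi_0) = L-1,
\end{equation}
and define $Y$ by
\begin{equation}\label{Y1}
\sigma = s^{-1}, \quad y' = s^{-1}y, \quad z' = s^lz - s^L\phi(y/s^2).
\end{equation}
Here we can take $U$ and $U'$ to be the whole affine spaces.
Then $Y$ is an affine line bundle over the total space of $\mathcal{O}_{\mathbf{P}^1}(1)$,
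so it is an open subset of a smooth projective rational $3$-fold.
We have $K_Y \cong \mathcal{O}_Y(l-3)$.
The condition (\ref{G}) holds with $(\alpha,\beta) = (2,3)$, $(\alpha',\beta') = (1,L)$ and $G = \zeta - \phi(t)$.
We have $v(F_6(1,t,\zeta)) = L-1$ by (\ref{contact}).

The group $\mathbf{C}^*$ acts on $Y$ with weights $(1,2,3)$ on $U$ and $(-1,1,L)$ on $U'$.
The functions of weight $e$ on $U \cap U'$, $U$ and $U'$ form the spaces
\begin{equation}\label{weight spaces}
s^e\mathbf{C}[t,\zeta], \quad s^eV_e, \quad s^eI_e
\end{equation}
respectively, where $V_e$ is spanned by the $t^a\zeta^b$ with $2a+3b \le e$, and $I_e = \{g \mid v(g) \ge e\}$
is spanned by the $t^aG^b$ with $a+Lb \ge e$.
In particular, a weighted homogeneous polynomial $F$ of weight $d$ is a section of $\mathcal{O}_Y(d-\nu)$
if and only if $v(F(1,t,\zeta)) \ge \nu$.

\begin{Lem}\label{rational}
If $eq \ne o$ for $0 < e < L$, then $H^1(Y,\mathcal{O}_Y) = 0$ for the algebraic variety $Y$.
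\end{Lem}

\begin{proof}
By (\ref{weight spaces}), we have to show that $V_e \to \mathbf{C}[t,\zeta]/I_e$ is surjective for all $e$.
The target is $0$ if $e \le 0$.
Let $e > 0$, and use induction.

The function $G \vert_A$ has order $L-1$ at $q$.
Hence $I_e$ generates the ideal $(t^c)$ of $\mathcal{O}_{A,q}$, where $c = e - \lfloor e/L \rfloor$.
The multiplication by $F_6(1,t,\zeta)$ gives an exact sequence
\[
0 \to \mathbf{C}[t,\zeta]/I_{e-L+1} \to \mathbf{C}[t,\zeta]/I_e \to \mathcal{O}_{A,q}/(t^c) \to 0.
\]
Since $L-1 \ge 6$, we have $F_6(1,t,\zeta)V_{e-L+1} \subset V_e$.
Thus the image of $V_e$ contains the left term by induction.

On the other hand, $V_e$ maps onto $H^0(A,\mathcal{O}_A(eo))$.
The divisor $eo - cq$ has positive degree if $e \ge L$, and it is non-trivial of degree $0$ if $e < L$.
In both cases $H^1(A,\mathcal{O}_A(eo-cq)) = 0$, so $V_e$ maps onto the right term.
\end{proof}

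For $l \ge 5$ we will apply Proposition~\ref{weights} to $F_6$.
For $l = 4$ the first inequality of (\ref{inequalities}) fails for $F_6$, and we need another curve:

\begin{Lem}\label{Halphen}
Assume that $q$ has order $12$.
Then there is an irreducible curve $\Gamma_0 = \{F_{12} = 0\}$ of degree $12$ in the smooth locus of $P$ with the following properties.

(1) $\Gamma_0 \cap A = \{q\}$.

(2) $\Gamma_0$ has exactly two branches $\zeta = \psi_1(t)$ and $\zeta = \psi_2(t)$ at $q$, and
$\text{ord}_t(\psi_i - \psi_j) = 6$ for $0 \le i < j \le 2$.

(3) If $q_1,q_2$ are the corresponding points of the normalization of $\Gamma_0$, then the divisor class $q_1 - q_2$ has infinite order.
\end{Lem}

\begin{proof}
We take the minimal resolution of $P$, and blow up six times at $q$ and its infinitely near points on $A$.
Let $T$ be the resulting surface.
The exceptional curves over $q$ form a chain $E_1,\dots,E_6$, where $E_1,\dots,E_5$ are $(-2)$-curves and $E_6$ is a $(-1)$-curve.
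The strict transform $\tilde A \in \vert -K_T \vert$ meets $E_6$ transversally at one point, and meets no other exceptional curve of $T \to P$.

The normal bundle $\mathcal{O}_A(6o-6q)$ of $\tilde A$ has order $2$.
It follows from $H^1(\mathcal{O}_T) = 0$ that $H^1(\mathcal{O}_T(\tilde A)) = 0$, and then that $\vert 2\tilde A \vert$ is a pencil without base points.
It defines a relatively minimal elliptic fibration $T \to \mathbf{P}^1$ with a double fiber $2\tilde A$, and $E_6$ is a bisection.
We refer to \cite{BHPV}~Chapter V for elliptic fibrations.

A general fiber $\Gamma$ meets $E_6$ transversally at two points $q_1,q_2$, and is disjoint from $\tilde A$ and the other exceptional curves.
Hence its image $\Gamma_0 \subset P$ satisfies (1) and (2).
Suppose that (3) fails for all such fibers.
Since they are uncountably many, $q_1 - q_2$ is then torsion on the geometric generic fiber.

\vskip 1pc

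We claim that its order is $2$.
We take the double cover of a small disk branched at the image of $\tilde A$, and normalize the pull-back of $T$.
The result is a smooth elliptic fibration which is an \'etale double cover of a neighborhood of $\tilde A$.
The covering involution has no fixed point, so it acts on the central fiber as a translation of order $2$.
The curve $E_6$ lifts to two sections exchanged by this involution.
Their difference is a torsion section which has order $2$ on the central fiber.
The order of a torsion section is constant in a smooth family, hence the claim.

Thus $q_1 - q_2 = q_2 - q_1$ is a point of the Jacobian defined over the function field of $\mathbf{P}^1$.
The translation by this point is an automorphism $\iota \ne 1$ of $T$ which preserves $E_6$ and every fiber.

\vskip 1pc

Next we claim that $\iota$ descends to $P$.
The image in $P$ of a fiber other than $2\tilde A$ has degree $12$ and meets $A$ only at $q$.
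If it has a component of degree $d$, then $dq = o$, so $d = 12$.
Therefore the fiber has exactly one component which is not exceptional over $P$, and this component has multiplicity $1$.
In a fiber not containing $E_5$, it is the only component which meets $E_6$, so it is preserved by $\iota$.

Let $\Theta$ be the non-exceptional component of the fiber containing $E_5$.
If we remove a vertex of multiplicity $1$ from an extended Dynkin diagram, then we obtain the corresponding connected Dynkin diagram.
Hence this fiber is the cycle $E_1 + \dots + E_5 + \Theta$ of type $I_6$.
The components which meet $E_6$ are the two adjacent ones $E_5$ and $\Theta$.
A translation acts on the cycle as a rotation, and $\iota$ preserves this pair.
Thus $\iota$ preserves every component, and the claim follows.

The induced automorphism of $P$ comes from a graded automorphism of $\mathbf{C}[s,y,z]$.
It preserves $\{s=0\}$, $A$ and $q$, hence also $o$.
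An automorphism of $(A,o)$ which fixes a point of order $12$ is the identity.
The functions $\iota^*t$ and $\iota^*\zeta$ belong to $V_3$, and the restriction from $V_3$ to $A$ is injective.
Therefore $\iota = 1$, a contradiction.
\end{proof}

\begin{Thm}\label{k=1}
If $l \ge 5$, let $q$ be a point of infinite order and let $\phi$ satisfy (\ref{contact}).
If $l = 4$, let $q$ be a point of order $12$ and let $\phi \equiv \psi_1 \mod t^7$, where $\psi_1$ is as in Lemma~\ref{Halphen}.
Then the curve $C$ on the $3$-fold (\ref{Y1}) is exceptional, contracts to a rational singularity, and has no flip.
\end{Thm}

\begin{proof}
We note that (\ref{contact}) holds for $l = 4$ by Lemma~\ref{Halphen} (2).
If $l \ge 5$, then we put $F = F_6$, so that $(d,\nu) = (6,L-1)$.
If $l = 4$, then we put $F = F_{12}$, so that $(d,\nu) = (12,7+6)$.
The inequalities (\ref{inequalities}) are respectively
\[
6 < \frac{(L-1)^2}{L}, \quad 1 > \frac{L-1}{L} \qquad \text{and} \qquad 24 < \frac{169}{7}, \quad 2 > \frac{13}{7}.
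\]
They hold, because $L \ge 8$ in the first case.
Thus $C$ is exceptional.

Since $Y$ is covered by two affine open sets, Lemma~\ref{rational} implies that $H^1(\mathcal{O}_Y/I_C^n) = 0$ for all $n$.
Hence $R^1f_*\mathcal{O}_Y = 0$ by the theorem on formal functions, and $X$ has a rational singularity.

\vskip 1pc

Suppose that $C$ has a flip.
By Proposition~\ref{weights}, there is a section $h$ of $\mathcal{O}_Y(-m)$ near $C$, for some $m > 0$, without zeros on $\{F = 0\} \setminus C$.
Let $h = \sum h_e$ be its expansion by weights at the origin of $U$.
By averaging over the unit circle in $\mathbf{C}^*$, we see that each $h_e$ is again a section of $\mathcal{O}_Y(-m)$.
Hence
\begin{equation}\label{order h}
v(h_e(1,t,\zeta)) \ge e+m.
\end{equation}

Let $e$ be the smallest weight such that $h_e$ does not vanish identically on the irreducible cone $Z = \{F = 0\} \subset U$.
As $\lambda \in \mathbf{C}^*$ tends to $0$, the functions $\lambda^{-e}h(\lambda \cdot x)$ converge to $h_e(x)$ locally uniformly on $Z$.
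By Hurwitz's theorem, $h_e$ has no zero on $Z \setminus C$.
In other words, the curves $\{h_e = 0\}$ and $\{F = 0\}$ of $P$ meet only at $q$.

If $l \ge 5$, then the rational function $h_e/s^e$ on $A$ has a zero at $q$ by (\ref{order h}), and its divisor is supported on $\{q,o\}$.
This is impossible, since $q$ has infinite order.

If $l = 4$, then we consider the rational function $h_e^6/F_6^e$ on the normalization of $\Gamma_0$.
Its divisor is supported on $\{q_1,q_2\}$.
The functions $t$ and $G$ have orders $1$ and at least $7$ at $q_1$.
Hence $h_e^6/F_6^e$ has order at least $6(e+m) - 6e > 0$ at $q_1$ by (\ref{order h}).
This contradicts Lemma~\ref{Halphen} (3).
\end{proof}

\begin{Rem}
In these examples, $Y$ is the only non-trivial projective small modification of $X$.
Indeed the Picard group of the germ $(Y,C)$ is $\mathbf{Z}$, because $R^1f_*\mathcal{O}_Y = 0$.
Thus a divisor which is relatively ample on a non-trivial small modification is $\mathbf{Q}$-linearly equivalent
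to a positive multiple of $K_X$ or of $-K_X$.
The first case gives $Y$, and the second would give a flip.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Example: double structures with ample conormal bundle}

When $k \ge 2$, the curve $C$ carries a double structure of arithmetic genus $k-1 > 0$.
If $l \ge 2k+2$, then we can realize it as the intersection of two divisors which are negative on $C$, and we do not need weights.

\begin{Thm}\label{ribbon}
Let $k \ge 2$ and $l \ge 2k+2$, and let $Y$ be defined by
\[
\sigma = s^{-1}, \quad y' = s^{-k}y, \quad z' = \frac{s^lz + sy^2}{1 + y/s}.
\]
Then $C$ is exceptional and has no flip.
\end{Thm}

\begin{proof}
We put $e = l-2k-1 \ge 1$, and define divisors $D_1$ and $D_2$ by the following equations on $U$ and $U'$:
\[
\begin{split}
&d_1 = z, \qquad d'_1 = \sigma^{k+2}(\sigma^{k-1} + y')z' - y^{\prime 2} = s^ed_1, \\
&d_2 = s^{l-1}z + y^2, \qquad d'_2 = z' = s(1+y/s)^{-1}d_2.
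\end{split}
\]
Thus $\mathcal{O}_Y(D_1) \cong \mathcal{O}_Y(-e)$ and $(D_2,C) = -1$.
The intersection $R = D_1 \cap D_2$ is the double structure on $C$ defined by $z = y^2 = 0$ and $z' = y^{\prime 2} = 0$.

Let $\mu: W \to Y$ be the normalized blowup of the complete intersection $D_1 \cap eD_2$, and let $E$ be the inverse image of the center as a Cartier divisor.
The conormal bundle of the center is the sum of two line bundles of degree $e$ on $C$.
Hence $\mathcal{O}(-E) \vert_E$ is ample.
By Grauert's criterion $E$ is contracted to a point, so $C$ is exceptional.

The effective Cartier divisors $\mu^*D_1 - E$ and $e\mu^*D_2 - E$ are disjoint, and have the same degree on every curve in $E$.
Hence this degree is non-negative, and it is $0$ if the curve is contained in one of them.
The divisor
\[
M = -\mu^*K_Y - \frac{\kappa}{e}E \equiv \frac{\kappa}{e}(e\mu^*D_2 - E)
\]
therefore satisfies the assumption of Proposition~\ref{criterion} for $D = D_2$.

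\vskip 1pc

Suppose that $C$ has a flip.
Then there is a section $h$ of $\mathcal{O}_Y(-mK_Y)$ without zeros on $D_2 \setminus C$.
The surface $D_2$ is smooth along $C$ except at the origin of $U$, and $d_1 \vert_{D_2}$ has order $2$ along $C$.
Let $r$ be the order of $h \vert_{D_2}$ along $C$.
Then $h^2/d_1^r$ trivializes $\mathcal{O}(-2mK_Y - rD_1)$ on $D_2$ minus one point.
Since $D_2$ is Cohen-Macaulay, the trivialization and its inverse extend over this point.
In particular, this line bundle is trivial on $R$, and $2m\kappa = re$ by taking the degree on $C$.

We have
\[
d\sigma \wedge dy' \wedge dz' = - s^{\kappa}(1+y/s)^{-1} ds \wedge dy \wedge dz.
\]
Hence the line bundle on $R$ with transition function $(1+y/s)^{2m} = 1 + 2my/s$ is trivial.
It follows that $2my/s = a(s)y + b(\sigma)y'$ for some holomorphic functions $a$ and $b$, i.e.,
\[
2ms^{-1} = a(s) + s^{-k}b(s^{-1}).
\]
This is impossible, since $k \ge 2$.
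\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Example: normal bundle of extremal type $(k,-2k-1)$}

If $l = 2k+1$, then the conormal bundle of the double structure has degree $1$ on $C$, so it cannot be ample.
We return to the method of weights.

\begin{Thm}\label{extremal}
Let $k \ge 2$, and let $Y$ be defined by
\begin{equation}\label{Y3}
\sigma = s^{-1}, \quad y' = s^{-k}y, \quad z' = s^{2k+1}z - sy^2 - s^{1-k}yz + s^2z^2.
\end{equation}
Then $C$ is exceptional and has no flip.
\end{Thm}

The last formula of (\ref{Y3}) can be written as
\begin{equation}\label{implicit}
z - y^{\prime 2} + \sigma^{2k-1}z^2 = \sigma^{2k}(\sigma z' + y'z).
\end{equation}
By the implicit function theorem, $z$ is a holomorphic function on $U'$ near $C$.
Then $\partial z'/\partial z = s^{2k+1}(1 - \sigma^{2k}y' + 2\sigma^{2k-1}z)$, and the second factor is a unit on $U'$.
Hence $K_Y \cong \mathcal{O}_Y(k-1)$.
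We put
\[
F = (s^{2k}z - y^2 + sz^2)^2 - z^3, \quad D = \{F = 0\}.
\]
The theorem follows from Proposition~\ref{weights} and the two lemmas below.

\begin{Lem}
$F$ is a section of $\mathcal{O}_Y(-1)$, and satisfies the assumptions of Proposition~\ref{weights}
for $(\alpha,\beta) = (3k,4k)$ and $(d,\nu) = (12k,12k+1)$.
\end{Lem}

\begin{proof}
By (\ref{implicit}), we have $s^{2k}z - y^2 + sz^2 = \sigma z' + y'z$, and $y^{\prime 2} - z$ is divisible by $\sigma$.
Hence
\[
\sigma^{-1}F = \sigma z^{\prime 2} + 2y'zz' + z^2(y^{\prime 2} - z)/\sigma
\]
is holomorphic on $U'$.

We have $(\alpha',\beta') = (2k,6k+1)$, and (\ref{G}) holds with
\[
G = \zeta - t^2 - t\zeta + s^{2k+1}\zeta^2.
\]
The part of lowest weight of $F$ is $F_{12k} = (s^{2k}z - y^2)^2 - z^3$.
It is not divisible by $s$.
The polynomial $F_{12k}(1,t,\zeta)$ is monic of degree $4$ in $t$, and it is irreducible,
because its root $t = \sqrt{\zeta + \zeta^{3/2}}$ has degree $4$ over $\mathbf{C}(\zeta)$.
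Thus $F_{12k}$ is irreducible.
We have
\[
(\zeta - t^2)^2 - \zeta^3 = G_0^2 + 2t\zeta G_0 - \zeta^2(G_0 + t\zeta).
\]
Since $v(\zeta) = 4k$, the three terms have values $12k+2$, $12k+1$ and $14k$.
Hence the value of the sum is $12k+1$.
Finally,
\[
\frac{d^2}{\alpha\beta} = 12 < 12 + \frac 1{12k^2+2k} = \frac{\nu^2}{\alpha'\beta'}, \qquad
\frac{d}{\alpha\beta} = \frac 1k > \frac{12k+1}{k(12k+2)} = \frac{\nu}{\alpha'\beta'}.
\]
\end{proof}

\begin{Lem}
Let $m > 0$.
Then every section of $\mathcal{O}_Y(-m)$ on a neighborhood of $C$ has a zero on $D \setminus C$.
\end{Lem}

\begin{proof}
We first parametrize $D$.
Let $\Sigma$ be the family of hyperelliptic curves over a disk with coordinate $\omega$ which is given in two charts by
\[
x^2 = s^{2k} + \omega + s\omega^2, \qquad \eta^2 = 1 + \sigma^{2k}\omega + \sigma^{2k-1}\omega^2,
\]
where $\eta = \sigma^kx$.
The surface $\Sigma$ is smooth along the central fiber $\Sigma_0$.
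This fiber is the reduced union of two rational curves $C_{\pm} = \{x = \pm s^k\}$, which meet only at $s = 0$.
Let $q_{\pm} \in C_{\pm}$ be the points where $\sigma = 0$.
Then $(\sigma,\omega)$ are local coordinates at $q_{\pm}$.

The formulas $y = \omega x$ and $z = \omega^2$ define a meromorphic map $\Sigma \dashrightarrow D$, since
$s^{2k}z - y^2 + sz^2 = -\omega^3$.
On the second chart, it is given by
\[
y' = \omega\eta, \quad z' = -\omega^3(1+\eta)/\sigma.
\]
It is holomorphic near $\Sigma_0 \setminus \{q_+\}$, because $1+\eta$ is divisible by $\sigma$ near $q_-$.
The inverse image of $C$ there is $\{\omega = 0\}$.
Near $q_+$ we introduce $\xi = \omega^3/\sigma$.
Then the map becomes holomorphic at the origin of the normal surface $\Sigma' = \{\sigma\xi = \omega^3\}$.
The inverse image of $C$ in $\Sigma'$ is the curve $\{\omega = \xi = 0\}$, which corresponds to $C_+$, and $\xi$ has order $3$ along it.

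\vskip 1pc

Suppose that a section $h$, with $h' = \sigma^{-m}h$, has no zero on $D \setminus C$.
We use the same letters for the pull-backs.
Replacing $h$ by $h^3$, we may assume that its order along $C_+$ is $3r$ for an integer $r$.
Then $h'/\xi^r$ is a unit on $\Sigma'$.
Let $b$ be the order of $h$ along $C_-$, let $c = 3r - b$, and put
\[
g = \frac{h}{\omega^b(x - s^k)^c}.
\]
The divisor of $x - s^k$ on the first chart is $C_+$ near $\Sigma_0$.
Hence $g$ is a unit near $\Sigma_0 \setminus \{q_+,q_-\}$.
On the second chart, we have
\begin{equation}\label{theta}
x - s^k = \sigma^{-k}(\eta - 1) = \frac{\sigma^k\omega(1 + \omega/\sigma)}{1+\eta}.
\end{equation}

By the first expression in (\ref{theta}), $g$ is the product of $\sigma^{m+kc}$ and a unit near $q_-$.
The meromorphic function $g \vert_{C_-}$ has no other zero or pole, hence
\[
m + kc = 0.
\]
In particular $c \ne 0$, and $g$ is a unit at $q_-$.

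By the second expression, we have
\[
g = \sigma^{m-r-kc}(1 + \omega/\sigma)^{-c}u(\sigma,\omega,\omega^3/\sigma)
\]
along a punctured neighborhood of $q_+$ in $C_+$, where $u$ is a holomorphic function of three variables with $u(0) \ne 0$.
We deduce in the same way that $m-r-kc = 0$.
Thus $g$ is a non-zero constant on $\Sigma_0 \setminus \{q_+\}$, and we may assume that the constant is $1$.

Now $g_1 = ((g-1)/\omega) \vert_{\Sigma_0}$ is a holomorphic function on $\Sigma_0 \setminus \{q_+\}$.
Since $u(\sigma,\omega,\omega^3/\sigma) \equiv u(\sigma,\omega,0) \mod \omega^3$, its principal part at $q_+$ is $-c/\sigma$.
Therefore $g_1 \vert_{C_-}$ is constant, while $g_1 \vert_{C_+} = -cs + \text{constant}$.
But the restrictions of a holomorphic function of $(s,x)$ to the branches $x = \pm s^k$ agree modulo $s^k$.
Since $k \ge 2$, we obtain $c = 0$, a contradiction.
\end{proof}

\begin{Rem}
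(1) The obstruction is the factor $1 + \omega/\sigma$ in (\ref{theta}).
It comes from $s^2z^2$, which is the only term of (\ref{Y3}) of higher weight.

(2) The contractibility of $C$ in (\ref{Y3}) holds also for $k = 1$, with the same proof.
Then $C$ is a flopping curve of type $(1,-3)$.
In this case $C_+$ and $C_-$ meet transversally, and the last step of the above proof gives no contradiction.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ando1}
Ando, Tetsuya.
{\em On the normal bundle of $\mathbf{P}^1$ in the higher dimensional projective variety}.
Amer. J. Math. 113 (1991), 949--961.

\bibitem{Ando2}
Ando, Tetsuya.
{\em Some examples of simple small singularities}.
Comm. Algebra 41 (2013), 2193--2204.

\bibitem{BHPV}
Barth, Wolf; Hulek, Klaus; Peters, Chris; Van de Ven, Antonius.
{\em Compact complex surfaces}.
Second edition, Springer, 2004.

\bibitem{BCHM}
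Birkar, Caucher; Cascini, Paolo; Hacon, Christopher; McKernan, James.
{\em Existence of minimal models for varieties of log general type}.
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Cutkosky}
Cutkosky, Steven Dale.
{\em Weil divisors and symbolic algebras}.
Duke Math. J. 57 (1988), 175--183.

\bibitem{GNW}
Goto, Shiro; Nishida, Koji; Watanabe, Kei-ichi.
{\em Non-Cohen-Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}.
Proc. Amer. Math. Soc. 120 (1994), 383--392.

\bibitem{Grauert}
Grauert, Hans.
{\em \"Uber Modifikationen und exzeptionelle analytische Mengen}.
Math. Ann. 146 (1962), 331--368.

\bibitem{HTU}
Hacking, Paul; Tevelev, Jenia; Urz\'ua, Giancarlo.
{\em Flipping surfaces}.
J. Algebraic Geom. 26 (2017), 279--345.

\bibitem{crepant}
Kawamata, Yujiro.
{\em Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}.
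Ann. of Math. 127 (1988), 93--163.

\bibitem{Kollar}
Koll\'ar, J\'anos.
{\em Flops}.
Nagoya Math. J. 113 (1989), 15--36.

\bibitem{KM}
Koll\'ar, J\'anos; Mori, Shigefumi.
{\em Birational geometry of algebraic varieties}.
Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem{Laufer}
Laufer, Henry B.
{\em On $\mathbf{CP}^1$ as an exceptional set}.
In: Recent Developments in Several Complex Variables, Ann. of Math. Stud. 100, Princeton University Press, 1981, 261--275.

\bibitem{Nakayama}
Nakayama, Noboru.
{\em On smooth exceptional curves in threefolds}.
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 37 (1990), 511--525.

\bibitem{Rees}
Rees, David.
{\em On a problem of Zariski}.
Illinois J. Math. 2 (1958), 145--149.

\bibitem{Reid}
Reid, Miles.
{\em Minimal models of canonical $3$-folds}.
In: Algebraic Varieties and Analytic Varieties, Adv. Stud. Pure Math. 1, 1983, 131--180.

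\bibitem{Zariski}
Zariski, Oscar.
{\em The theorem of Riemann-Roch for high multiples of an effective divisor on an algebraic surface}.
Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}
\end{document}
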